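\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\lhd$}}{\end{proof}}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\boxedtext}[1]{\begin{center}\fbox{\parbox{0.92\textwidth}{#1}}\end{center}}

\title{Cuts with Matroid Constraints in Single-Exponential Time}
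\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \textsc{Independent Vertex $(s,t)$-Cut} and \textsc{Independent Multiway Cut}, the vertices of an undirected graph are the elements of a linear matroid of rank $k$, and the terminals must be separated by deleting an independent set of the matroid. Banik, Fomin, Golovach, Inamdar, Jana and Saurabh [ESA~'24] solved both problems, as well as \textsc{Independent Odd Cycle Transversal}, deterministically in time $2^{\Oh(k^4\log k)}\cdot n^{\Oh(1)}$. They asked whether $2^{\Oh(k)}\cdot n^{\Oh(1)}$ is possible. We give deterministic algorithms with this running time for all three problems, with vertex weights and with any number of terminals. In place of flow augmentation, we construct a family of $2^{\Oh(k)}\cdot n$ vertex sets, each with $\Oh(k)$ non-terminal neighbors, over which one dynamic program finds every cut of size at most $k$. For many terminals we also prove that deleting at most $k$ vertices can partition a given vertex set $W$ into connectivity classes in only $2^{\Oh(k+|W|)}$ ways.
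\end{abstract}

\section{Introduction}

Many side constraints on a vertex-deletion problem can be expressed by a matroid. Examples are the requirements that the deleted vertices have distinct colors, or that they respect a separate budget in each of several groups. For separation problems, such a constraint invalidates the usual exchange argument, in which a part of the solution is replaced by an important separator~\cite{Marx06,CLL09}. The new set is still a cut, but it may be dependent. Banik, Fomin, Golovach, Inamdar, Jana and Saurabh~\cite{Banik} studied the parameterized complexity of the resulting problems, which have the following form.

\boxedtext{\textsc{Independent $\Pi$}\\[2pt]
\textbf{Input:} An instance of a vertex-deletion problem $\Pi$ on a graph $G$, and a matrix representing a matroid $\cM$ of rank $k$ on $V(G)$.\\
\textbf{Question:} Is some solution of $\Pi$ independent in $\cM$?}

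They proved that \textsc{Independent $\Pi$} is fixed-parameter tractable when $\Pi$ is \textsc{Vertex $(s,t)$-Cut}, \textsc{Odd Cycle Transversal} or \textsc{Vertex Multiway Cut}. They also showed that an independence oracle in place of the matrix is not enough, even for $(s,t)$-cuts.

\subsection{Our Results and Methods}

The algorithm of Banik et al.\ uses flow augmentation~\cite{KKPW22} to turn the unknown solution into a minimum cut. It then runs a dynamic program along a maximum flow, following Feige and Mahdian~\cite{FM06}, and stores representative families in the table. The deterministic running time is $\Oh^*(2^{\Oh(k^4\log k)})$, where $\Oh^*$ hides a polynomial in the input size. They also report a randomized bound of $\Oh^*(2^{\Oh(k\log k)})$. Their Question~1 and the first open problem in their conclusion ask the following.

\boxedtext{\textbf{Question 1~\cite{Banik}.} Can the independent versions of \textsc{Vertex $(s,t)$-Cut}, \textsc{Odd Cycle Transversal} and \textsc{Vertex Multiway Cut} be solved in time $2^{\Oh(k)}\cdot n^{\Oh(1)}$?}

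We answer the question affirmatively for all three problems; see Table~\ref{tab:results}. As in~\cite{Banik}, the algorithms return a representative family of all solutions. They also find a solution of minimum weight.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
\textbf{$\Pi$ in \textsc{Independent $\Pi$}} & \textbf{Banik et al.~\cite{Banik}} & \textbf{This paper}\\\hline\hline
\textsc{Vertex $(s,t)$-Cut} & $\Oh^*(2^{\Oh(k^4\log k)})$ & $\Oh^*(2^{\Oh(k)})$, Theorem~\ref{thm:st}\\\hline
\textsc{Odd Cycle Transversal} & $\Oh^*(2^{\Oh(k^4\log k)})$ & $\Oh^*(2^{\Oh(k)})$, Theorem~\ref{thm:oct}\\\hline
\textsc{Vertex Multiway Cut} & $\Oh^*(2^{\Oh(k^4\log k)})$ & $\Oh^*(2^{\Oh(k)})$, Theorem~\ref{thm:mwc}\\\hline
\end{tabular}
\caption{Deterministic running times for a linear matroid of rank $k$.}\label{tab:results}
\end{table}

Our dynamic program is indexed by connected vertex sets with small neighborhoods. We find these sets through a game in the style of cops and robber~\cite{ST93}. Fix a hidden minimal cut $Z$. We repeatedly remove vertices from the current set, and an adversary moves to a remaining component that meets $Z$. We may ask yes/no questions about $Z$. If no play needs more than $\Oh(k)$ questions, then only $2^{\Oh(k)}\cdot n$ sets can arise, over all choices of $Z$ together.

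The difficulty is to ask so few questions. Learning how $Z$ partitions a minimum cut of size $\lambda$ takes $\Oh(\lambda)$ questions, but it may raise the flow by only one. Doing this repeatedly costs $\Oh(k^2)$ questions. We instead ask about a \emph{surrogate} cut, obtained by uncrossing $Z$ with the minimum cuts used so far. The surrogate is no larger than $Z$ and agrees with $Z$ on the current set. We show that if the process stops at flow value $\lambda$, then it has used $\Oh(\lambda)$ questions and has left at least $\lambda$ vertices of $Z$ behind. These vertices pay for learning how $Z$ itself partitions the new boundary, and we start again.

\paragraph{Independent Multiway Cut.}
With many terminals, a boundary of size $k$ has $k^{\Theta(k)}$ conceivable partitions. We prove that only $2^{\Oh(k)}$ of them can be produced by deleting $k$ vertices (Corollary~\ref{cor:partitions}). Important separators describe the trace of one component of $G-Z$ at a cost that grows with its neighborhood. A deleted vertex can be adjacent to many components, so these costs may add up to $\Omega(k^2)$. We color the components with three colors and show that the vertices of $Z$ adjacent to all three colors can be identified exactly with $\Oh(k)$ questions. For a suitable coloring, removing these vertices leaves neighborhoods of total size $\Oh(k)$.

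\paragraph{Earlier work.}
Decomposing a graph along minimum cuts in order to reach larger minimal cuts is the idea behind treewidth reduction~\cite{MOR13} and flow augmentation~\cite{KKPW21,KKPW22}. The accounting in which each branch deletes a vertex or raises the flow is due to Chen, Liu and Lu~\cite{CLL09}. We use both ideas. The nearest relative of our three-color lemma is the reduction of \textsc{Multicut} to bipedal instances by Marx and Razgon~\cite{MR14}, which Chu et al.~\cite{Chu} implement with overhead $k^{\Oh(k)}$.

Kumabe~\cite{Kumabe} and Anand, Kipouridis and W\k{e}grzycki~\cite{AKW} recently used unbreakable decompositions to obtain single-exponential algorithms for \textsc{Minimum Bisection}, a two-sided edge-cut problem. Kumabe points to the number of boundary states as an obstacle for cuts with many sides. For vertex cuts, Kim et al.~\cite{KMPSW} proved that weighted \textsc{Multiway Cut} is fixed-parameter tractable using flow augmentation. Kundu et al.~\cite{Kundu} adapted the method of~\cite{Banik} to $(s,t)$-cuts and odd cycle transversals of a prescribed weight, in time $\Oh^*(2^{\Oh(k^4\log k)})$ for polynomially bounded weights. Our results give single-exponential algorithms for these problems too (Corollary~\ref{cor:weights}).

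\section{Preliminaries}

\paragraph{Notation.}
Graphs are simple and undirected, and $n=|V(G)|$. We write $N(X)$ and $N[X]$ for the open and closed neighborhood of a vertex set $X$, and we identify components with their vertex sets. An \emph{$(X,Y)$-cut} is a vertex set, disjoint from $X\cup Y$, that meets every path from $X$ to $Y$. A \emph{multiway cut} for a set $T$ of terminals is a set $Z\subseteq V(G)\setminus T$ such that no component of $G-Z$ contains two terminals. ``Minimal'' refers to inclusion. In the cut problems we assume that $k\ge1$, that $|T|\ge2$, and that no two terminals are adjacent, since the other cases are trivial.

A \emph{labeling} maps a set of vertices to $T\cup\{0\}$. An edge is a \emph{conflict} if its ends have different nonzero labels. Fix a terminal $t_0$. For a multiway cut $Z$, let $\phi_Z$ be the labeling that is $0$ on $Z$, is $t$ on the component of $G-Z$ containing the terminal $t$, and is $t_0$ on the components without a terminal. It has no conflicts. If $Z$ is minimal, then every $z\in Z$ is adjacent to the components of two different terminals. We fix two such terminals and call them $a_z$ and $b_z$.

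\paragraph{Matroids.}
Let $\cM=(U,\cI)$ be a matroid of rank $r$, given by an $r\times|U|$ matrix over a field, and let $w\colon U\to\mathbb{N}$ be a weight function. A field operation counts as one step. From now on we distinguish the rank $r$ from the bound $k\le r$ on the solution size; Table~\ref{tab:results} is the case $k=r$. As in~\cite{Banik}, a matroid of larger rank can first be truncated~\cite{Marx09,LMPS18}.

\begin{definition}
A set $A$ \emph{fits} a set $B$ if $A\cap B=\emptyset$ and $A\cup B\in\cI$. A subfamily $\cA'$ of $\cA\subseteq\cI$ \emph{represents} $\cA$ if, whenever $A\in\cA$ fits a set $B\subseteq U$, some $A'\in\cA'$ with $|A'|=|A|$ and $w(A')\le w(A)$ also fits $B$.
\end{definition}

\begin{proposition}[Fomin, Lokshtanov, Panolan and Saurabh~\cite{FLPS16}]\label{prop:rep}
Given a family $\cA$ of independent sets of size $p$, a subfamily of at most $\binom rp$ sets that represents $\cA$ can be computed deterministically in time $\Oh^*(|\cA|\cdot2^{\Oh(r)})$.
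\end{proposition}

Applying this to each size separately reduces any family of independent sets to at most $2^r$ sets.

\paragraph{Circuits.}
We describe large set families by circuits, in the manner of decomposable negation normal forms~\cite{Darwiche}. An input gate is one of the families $\emptyset$, $\{\emptyset\}$ and $\{\{v\}\}$ for $v\in V(G)$. Every other gate computes, from two earlier gates, the union $\cA_1\cup\cA_2$ or the product
\[
\cA_1\otimes\cA_2=\{A_1\cup A_2: A_1\in\cA_1,\ A_2\in\cA_2\}.
\]
A product is allowed only if every member of $\cA_1$ is disjoint from every member of $\cA_2$. For example, the family of all subsets of $X$ is $2^X=\bigotimes_{v\in X}\{\emptyset,\{v\}\}$. A circuit \emph{$k$-describes} a family $\cF$ if its output and $\cF$ have the same members of size at most $k$. The next lemma is the only step of our algorithms that uses the matroid.

\begin{lemma}\label{lem:eval}
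Let $Q\subseteq V(G)$ satisfy $V(G)\setminus Q\subseteq U$. Call a vertex set \emph{admissible} if it avoids $Q$, is independent, and has size at most $k$. Given a circuit with $m$ gates that $k$-describes $\cF$, we can compute in time $\Oh^*(m\cdot2^{\Oh(r)})$ a family of at most $2^r$ sets that represents the admissible members of $\cF$.
\end{lemma}
\begin{proof}
At each gate we store at most $2^r$ sets that represent its admissible members. To process a gate, apply its operation to the two stored families, discard the inadmissible sets, and apply Proposition~\ref{prop:rep}. Representation is transitive, so it suffices to check the family obtained before the last step. For a union this is immediate.

For a product, let $A_1\cup A_2$ be admissible and fit $B$. Then $A_1$ and $A_2$ are admissible, and $A_1$ fits $A_2\cup B$. Replace $A_1$ by a stored set $A_1'$ that fits $A_2\cup B$. Now $A_2$ fits $A_1'\cup B$, and we replace it by a stored set $A_2'$ in the same way. The set $A_1'\cup A_2'$ is admissible and fits $B$. It has the same size as $A_1\cup A_2$ and no larger weight.
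\end{proof}

\paragraph{Algorithms with questions.}
We present branching as a deterministic polynomial-time algorithm that asks yes/no questions. The true answer to a question is determined by a hidden object and by the run so far. If the algorithm asks at most $c$ questions when answered truthfully, then running it on all $2^c$ answer strings yields a list that contains the correct output for every hidden object. We abandon a run that exceeds the time bound, asks too many questions, or reaches an instruction that cannot be executed. Thus only truthful runs need to be analyzed.

\section{Single-Exponential Algorithm for Independent Vertex \texorpdfstring{$(s,t)$}{(s,t)}-Cut}\label{sec:st}

We solve the following more general problem.

\boxedtext{\textsc{Generalized Independent $\Pi$}\\[2pt]
\textbf{Input:} An instance of $\Pi$ on a graph $G$, a set $Q\subseteq V(G)$ of undeletable vertices, a represented matroid $\cM=(U,\cI)$ of rank $r$ with $V(G)\setminus Q\subseteq U$, weights $w$, and an integer $k\le r$.\\
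\textbf{Output:} At most $2^r$ sets that represent the family of all independent solutions of size at most $k$ that avoid $Q$.}

Taking $B=\emptyset$ in the definition of representation shows that the output contains such a solution of minimum weight, if one exists.

\begin{theorem}\label{thm:st}
\textsc{Generalized Independent Vertex $(s,t)$-Cut} can be solved deterministically in time $\Oh^*(2^{\Oh(r)})$. In particular, \textsc{Independent Vertex $(s,t)$-Cut} on a linear matroid of rank $k$ can be solved in time $2^{\Oh(k)}\cdot n^{\Oh(1)}$.
\end{theorem}

The corresponding theorem of~\cite{Banik} has an additional factor $2^{\Oh(k^4\log k)}$, and it assumes that no independent cut has fewer than $k$ vertices.

\subsection{Dynamic Programming over Splits}

In this subsection the terminal set $T$ is arbitrary, so that we can reuse the results in Section~\ref{sec:mwc}.

\begin{definition}[Regions and splits]
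A \emph{region} is a nonempty set $R\subseteq V(G)\setminus T$ such that $G[R]$ is connected. The components of $G-T$ are the \emph{root regions}. A \emph{split} is a pair $(R,S)$, where $R$ is a region and $\emptyset\ne S\subseteq R$. Its \emph{children} are the components of $G[R\setminus S]$, and its \emph{bag} is $(N(R)\cup S)\setminus T$.
\end{definition}

Every child $R'$ of $(R,S)$ satisfies $N(R')\subseteq N(R)\cup S$.

\begin{definition}[Capturing a cut]
Let $\cD$ be a family of splits and $Z$ a multiway cut. Recursively, a region $R$ is \emph{resolved} if $R\cap Z=\emptyset$, or if all children of some split $(R,S)\in\cD$ are resolved. The family $\cD$ \emph{captures} $Z$ if all root regions are resolved.
\end{definition}

\begin{lemma}\label{lem:dp}
Suppose we are given a family $\cD$ of splits and, for each $(R,S)\in\cD$, a list $\Lambda(R,S)$ of labelings of its bag. Suppose that for every minimal multiway cut $Z$ of size at most $k$, the family $\cD$ captures $Z$ and each list contains the restriction of $\phi_Z$ to its bag. Then a circuit that $k$-describes the family of all multiway cuts can be built in time polynomial in $n$, $|\cD|$ and the total length of the lists.
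\end{lemma}
\begin{proof}
Extend each listed labeling by giving every terminal $t$ the label $t$. For a region $R$ and a labeling $\alpha$ of $N(R)$, we define a family $\cG(R,\alpha)\subseteq2^R$. If $\alpha$ takes at most one nonzero value, let $\cG(R,\alpha)=2^R$. Otherwise let
\begin{equation}\label{eq:dp}
\cG(R,\alpha)=\bigcup_{S,\beta}\Bigl(\{S_\beta\}\otimes2^{S\setminus S_\beta}\otimes\bigotimes_{R'\text{ child of }(R,S)}\cG\bigl(R',\beta|_{N(R')}\bigr)\Bigr),
\end{equation}
where $S_\beta=S\cap\beta^{-1}(0)$. The union ranges over all $(R,S)\in\cD$ and all $\beta\in\Lambda(R,S)$ that agree with $\alpha$ and have no conflict in $G[N(R)\cup S]$. The output is the product of $\cG(R,\mathrm{id})$ over the root regions $R$, where $\mathrm{id}$ is the identity on $N(R)\subseteq T$.

Apart from the roots, every pair $(R,\alpha)$ that is needed comes from a listed labeling and a child of its split. Hence the circuit has polynomial size. The factors of each product are families on disjoint vertex sets.

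\emph{Every generated set is a cut.} We show by induction on $|R|$ that for each $Y\in\cG(R,\alpha)$, the labeling $\alpha$ extends to $N[R]$ so that its zeros in $R$ lie in $Y$ and no edge with an end in $R$ is a conflict. If $\alpha$ has at most one nonzero value, give all of $R$ this value, or $t_0$ if there is none. In~\eqref{eq:dp}, combine $\beta$ with the extensions for the children. This works because an edge with an end in $R$ either has an end in a child or lies in $G[N(R)\cup S]$. For a member $Y$ of the output, we obtain a conflict-free labeling of $G$ that is the identity on $T$ and has all its zeros in $Y$. Every path between distinct terminals contains a zero, so $Y$ is a multiway cut.

\emph{Every small cut is generated.} Let $Y$ be a multiway cut of size at most $k$, and let $Z\subseteq Y$ be a minimal one. We show by induction on $|R|$ that $Y\cap R\in\cG(R,\phi_Z|_{N(R)})$ for every resolved region $R$. This is trivial if $\phi_Z$ takes at most one nonzero value on $N(R)$. Otherwise $R$ meets $Z$, since $R$ is connected. Hence some $(R,S)\in\cD$ has only resolved children. Use this split in~\eqref{eq:dp}, with $\beta$ the restriction of $\phi_Z$. Then $S_\beta=S\cap Z\subseteq Y$, and the induction hypothesis applies to the children.
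\end{proof}

To construct $\cD$ we use a game. A \emph{strategy} is an algorithm with questions that starts at a root region and repeatedly announces a split of the current region. After each announcement, an adversary chooses a child as the new current region.

Let $Z$ be a minimal multiway cut. In a \emph{$Z$-play}, the starting region meets $Z$, all questions are answered truthfully for $Z$, and the adversary always chooses a child that meets $Z$. The play ends when there is no such child, and we then say that the current set is $R=\emptyset$. A strategy has \emph{cost} $c$ and \emph{width} $b$ if, for every minimal multiway cut $Z$ of size at most $k$, it continues every $Z$-play to the end, asks at most $c$ questions in it, and announces only bags of size at most $b$.

\begin{lemma}\label{lem:game}
Given a strategy of cost $c$ and width $b$, we can compute in time $2^c\cdot n^{\Oh(1)}$ a family $\cD$ of at most $2^cn$ splits, with bags of size at most $b$, that captures every minimal multiway cut of size at most $k$.
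\end{lemma}
\begin{proof}
Fix a string in $\{0,1\}^c$. Explore all root regions and all choices of children, answering the $i$th question on each branch by the $i$th bit. Abandon a branch when its run fails or it proposes a bag larger than $b$. The children of $(R,S)$ are disjoint from each other and from $S$. Hence the sets $S$ announced in the whole exploration are pairwise disjoint, and there are at most $n$ of them. Let $\cD$ consist of the splits obtained from all strings.

Each $Z$-play is a branch for some string, so all its splits belong to $\cD$. By induction on its size, every region reached in a $Z$-play is resolved: each child of the next split either avoids $Z$ or is itself reached in a $Z$-play. Thus all root regions are resolved.
\end{proof}

\begin{observation}\label{obs:two}
Let $Z$ be a minimal multiway cut, $R$ a region, and $z\in Z\cap R$. Then $\phi_Z$ takes both values $a_z$ and $b_z$ on $N(R)$.
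\end{observation}
\begin{proof}
Follow a path from $z$ to $a_z$ through the component of $a_z$ in $G-Z$. Since $a_z\notin R$, the path has a first vertex outside $R$. This vertex lies in $N(R)$ and has label $a_z$. The same holds for $b_z$.
\end{proof}

\subsection{A Strategy of Linear Cost}

Fix a region $R_0$. A \emph{signing} is a map $h\colon N[R_0]\to\{-1,0,1\}$ such that no edge joins a vertex of value $-1$ to a vertex of value $1$. Let $|h|$ be the number of zeros of $h$ in $R_0$. The pointwise minimum and maximum of two signings are signings. Comparing the values at each vertex gives
\begin{equation}\label{eq:modular}
|\min(g,h)|+|\max(g,h)|=|g|+|h|.
\end{equation}
A set $R\subseteq R_0$ is \emph{mixed} for a signing $f$ if $f$ takes both values $-1$ and $1$ on $N(R)$. The following lemma is the main step of the proof.

\begin{lemma}\label{lem:phase}
Suppose that a $Z$-play has reached $R_0$. Let $f$ be a signing, determined by $Z$ and the play so far, whose zeros in $R_0$ are exactly $Z\cap R_0$ and whose values on $N(R_0)$ are known. Then a strategy can continue the play until the current set $R$ is not mixed, so that the following holds for $\Delta=|Z\cap R_0|-|Z\cap R|$.
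\begin{enumerate}
\item[(a)] It asks at most $7\Delta$ questions, after which it knows $f$ on $N(R)$.
\item[(b)] Each announced bag has at most $3\Delta$ vertices in $R_0$.
\item[(c)] $|N(R)\cap R_0|\le2\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We describe a \emph{phase}, which starts at a mixed region $R_0$ and achieves (a)--(c) with $\Delta\ge1$, although the resulting set may still be mixed. The lemma follows by repeating phases, with $f$ restricted to the current region and its neighborhood, as long as the region is mixed. Indeed, let phase $j$ lead from $R_{j-1}$ to $R_j$, with decrease $\Delta_j$. Its bags and $N(R_j)$ lie in $N[R_{j-1}]$. By induction, $|N(R_j)\cap R_0|\le2\sum_{i\le j}\Delta_i$, and a bag of phase $j$ has at most $2\sum_{i<j}\Delta_i+3\Delta_j$ vertices in $R_0$.

\medskip\noindent\textbf{Description of a phase.}
We maintain bounds $\ell,u\colon N[R_0]\to\{-1,0,1\}$. Initially $\ell=u=f$ on $N(R_0)$, while $\ell=-1$ and $u=1$ on $R_0$. A signing $h$ is \emph{feasible} if $\ell\le h\le u$. Let $\lambda$ be the minimum of $|h|$ over the feasible signings, and call $h$ \emph{optimal} if it attains this minimum.

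An optimal signing is found by a minimum vertex cut computation. Add to $G[N[R_0]]$ a source adjacent to all $v$ with $u(v)\le0$, and a sink adjacent to all $v$ with $\ell(v)\ge0$. Allow the deletion of $v$ only if $\ell(v)\le0\le u(v)$, at cost $1$ in $R_0$ and cost $0$ in $N(R_0)$. The zero set of a feasible signing is then an allowed cut. Conversely, an allowed cut gives a feasible signing, with value $0$ on the cut, $-1$ on the vertices reachable from the source, and $1$ elsewhere. By temporarily setting both bounds of a vertex to $0$, we can also test whether it is a zero of some optimal signing.

The questions concern a hidden signing $g$, the \emph{surrogate}, which initially equals $f$. The strategy does not compute $g$; the updates of $g$ below only define the true answers. Starting from $R=R_0$, we repeat the following.

\begin{description}
\item[Step 1: Splitting.] If some optimal signing $h$ has a zero in $R$, announce $(R,R\cap h^{-1}(0))$. If the play ends, stop. Otherwise replace $R$ by the chosen child. As the child is connected, $h$ is constant and nonzero on it. If this value is $1$, put $u:=h$ and $g:=\min(g,h)$. If it is $-1$, put $\ell:=h$ and $g:=\max(g,h)$.
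\item[Step 2: Asking.] If Step~1 does not apply, every optimal signing is constant on $R$. Take one, $h$, and let $\sigma\in\{-1,1\}$ be its value on $R$. If some $v\in N(R)$ satisfies $\ell(v)\le-\sigma\le u(v)$, ask for $g(v)$ and set both $\ell(v)$ and $u(v)$ to the answer. If there is no such $v$, stop.
\end{description}
After stopping, we ask for the values of $f$ on $N(R)\cap R_0$.

\medskip\noindent\textbf{Analysis.}
The bounds only become tighter, and we always have $\ell=-1$ and $u=1$ on $R$. Step~1 shrinks $R$. The vertex chosen in Step~2 has $h(v)\ne-\sigma$, because it has a neighbor in $R$. Thus $\ell(v)<u(v)$ before the question, so no vertex is asked twice, and the phase terminates.

\begin{claim}\label{cl:surrogate}
Throughout the phase, $g$ is feasible, $g=f$ on $R$, and $|g|\le|f|$.
\end{claim}
\begin{claimproof}
This holds initially, and Step~2 preserves it. Consider Step~1, and assume by symmetry that $h=1$ on the chosen child. Then $\min(g,h)$ lies between $\ell$ and $h$ and agrees with $g$ on the child. The signing $\max(g,h)$ is feasible for the old bounds, so $|\max(g,h)|\ge|h|$. Now~\eqref{eq:modular} gives $|\min(g,h)|\le|g|$.
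\end{claimproof}

Hence $\lambda$ is always defined, and it never decreases. It is at least $1$, because $R_0$ is connected and mixed. Let $\lambda^*$ be its last value.

\begin{claim}\label{cl:progress}
$\lambda^*\le\Delta$.
\end{claim}
\begin{claimproof}
If the play has ended, then $\lambda^*\le|f|=\Delta$ by Claim~\ref{cl:surrogate}. Otherwise we stopped in Step~2, so the feasible signing $g$ does not take the value $-\sigma$ on $N(R)$. Changing $g$ to $\sigma$ on all of $R$ therefore gives a feasible signing. It has $|g|-|Z\cap R|\le\Delta$ zeros in $R_0$.
\end{claimproof}

\begin{claim}\label{cl:boundary}
Throughout the phase, $|N(R)\cap R_0|\le2\lambda^*$, and every $v\in N(R)\cap R_0$ satisfies $u(v)\le0$ or $\ell(v)\ge0$.
\end{claim}
\begin{claimproof}
Let $h^+$ and $h^-$ be the signings most recently assigned in Step~1 to $u$ and to $\ell$, respectively, when they exist. Distinct children of a split are nonadjacent. Hence a vertex $v\in N(R)\cap R_0$ left the current region as a zero of some signing $h$ in Step~1. Suppose that $h$ was assigned to $u$. Then $u(v)\le0$ from that time on, and so $h^+(v)\le0$. Since $h^+=1$ on $R$ and $v$ has a neighbor in $R$, we get $h^+(v)=0$. If $h$ was assigned to $\ell$, then symmetrically $\ell(v)\ge0$ and $h^-(v)=0$. Each of $h^+$ and $h^-$ has at most $\lambda^*$ zeros in $R_0$.
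\end{claimproof}

Claims~\ref{cl:progress} and~\ref{cl:boundary} give $\Delta\ge1$ and (c). They also give (b), since each split removes at most $\lambda^*$ vertices.

It remains to count the questions. A vertex $v$ asked in Step~2 has $\ell(v)<u(v)$, so it lies in $R_0$. By Claim~\ref{cl:boundary}, its possible values are $0$ and $-\sigma$, and one yes/no question suffices. After the answer $0$, the vertex $v$ is a zero of every feasible signing. So this answer occurs at most $\lambda^*$ times.

Now consider a period in which $\lambda$ is constant. During it, the set of optimal signings can only shrink. Hence, once Step~2 has been executed, Step~1 does not apply again in that period, and $R$ stays fixed. The answer $-\sigma$ rules out every signing that equals $\sigma$ on $R$. It can therefore occur at most once for each $\sigma$ in the period. This gives at most $2\lambda^*$ nonzero answers in total.

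Finally, learning $f$ on $N(R)\cap R_0$ takes two questions per vertex, so at most $4\lambda^*$ questions. The total is at most $7\lambda^*\le7\Delta$.
\end{proof}

\begin{lemma}\label{lem:stcircuit}
A circuit that $k$-describes the $(s,t)$-cuts of $G$ can be built in time $2^{\Oh(k)}\cdot n^{\Oh(1)}$.
\end{lemma}
\begin{proof}
Let $T=\{s,t\}$, and let $Z$ be a minimal $(s,t)$-cut of size at most $k$. Obtain $f$ from $\phi_Z$ by replacing the label $s$ by $-1$ and the label $t$ by $1$. A root region $R_0$ has $N(R_0)\subseteq\{s,t\}$, so Lemma~\ref{lem:phase} applies to it. By Observation~\ref{obs:two}, every region that meets $Z$ is mixed. Hence the strategy of that lemma continues the play to the end. It has cost $7k$ and width $3k$.

Lemma~\ref{lem:game} gives at most $2^{7k}n$ splits. For each of them, list all of the at most $3^{3k}$ labelings of its bag, and apply Lemma~\ref{lem:dp}.
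\end{proof}

Theorem~\ref{thm:st} follows from Lemmas~\ref{lem:stcircuit} and~\ref{lem:eval}, since $k\le r$.

\section{Odd Cycle Hitting}

An \emph{odd cycle transversal} is a vertex set whose deletion leaves a bipartite graph. The reduction of Reed, Smith and Vetta~\cite{RSV04} to $(s,t)$-cuts preserves all solutions, so it applies to circuits.

\begin{lemma}\label{lem:octcircuit}
A circuit that $k$-describes the odd cycle transversals of $G$ can be built in time $2^{\Oh(k)}\cdot n^{\Oh(1)}$.
\end{lemma}
\begin{proof}
In this time, the algorithm of~\cite{RSV04} finds an odd cycle transversal $O$ of size at most $k$ or reports that none exists. In the second case, output $\emptyset$. Otherwise let $(V_1,V_2)$ be a bipartition of $G-O$.

Consider a partition $\pi=(O_0,O_1,O_2)$ of $O$ in which neither $O_1$ nor $O_2$ spans an edge. Form $G_\pi$ from $G-O$ by adding two vertices $s$ and $t$. Join $v\in V_i$ to $s$ if it has a neighbor in $O_{3-i}$, and to $t$ if it has a neighbor in $O_i$.

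Let $Y\subseteq V(G)\setminus O$. On each component of $G-O-Y$, a proper $2$-coloring either agrees with $(V_1,V_2)$ or reverses it. If $O_i$ receives color $i$ for $i=1,2$, then the neighbors of $s$ demand agreement and the neighbors of $t$ demand reversal. Thus this coloring of $O_1\cup O_2$ extends to a proper $2$-coloring of $G-(O_0\cup Y)$ exactly when $Y$ is an $(s,t)$-cut of $G_\pi$.

It follows that the odd cycle transversals form the family $\bigcup_\pi\{O_0\}\otimes\cF_\pi$, where $\cF_\pi$ is the family of $(s,t)$-cuts of $G_\pi$. Apply Lemma~\ref{lem:stcircuit} to each of the at most $3^k$ graphs $G_\pi$.
\end{proof}

Together with Lemma~\ref{lem:eval}, this gives the following.

\begin{theorem}\label{thm:oct}
\textsc{Generalized Independent Odd Cycle Transversal} can be solved deterministically in time $\Oh^*(2^{\Oh(r)})$.
\end{theorem}

\section{Vertex Multiway Cut}\label{sec:mwc}

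For an arbitrary terminal set, we can neither list all labelings of a bag nor learn one label with a constant number of questions. Section~\ref{sec:partitions} shows how to learn the labels of a whole set at linear total cost. Section~\ref{sec:mwstrategy} combines this with Lemma~\ref{lem:phase}.

\subsection{Finding the Partition Induced by a Cut}\label{sec:partitions}

We begin with a version of the branching procedure of Chen, Liu and Lu~\cite{CLL09}. We include a proof because we need the paths in part (b).

\begin{lemma}\label{lem:enclose}
Let a graph $H$ and sets $X,Y\subseteq V(H)$ be given. Let $A\supseteq X$ be a hidden set such that $N_H[A]\cap Y=\emptyset$ and every component of $H[A]$ meets $X$. An algorithm with questions can find sets $X'$ and $S$, using at most $2|S|$ questions, such that:
\begin{enumerate}
\item[(a)] $X\subseteq X'\subseteq A$, and $S$ is an $(A,Y)$-cut in $H$.
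\item[(b)] There are $|S|$ paths in $H$, pairwise disjoint outside $X'$, each of which starts in $X'$, ends in $N_H(A)$, and has all but its last vertex in $A$. In particular, $|S|\le|N_H(A)|$.
\end{enumerate}
\end{lemma}
\begin{proof}
All neighborhoods are taken in $H$. Start with $P=X'=X$ and $S=\emptyset$. We maintain
\[
X\subseteq X'\subseteq A\cap P,\qquad N[P]\cap Y=\emptyset,\qquad S\subseteq N(P)\setminus A.
\]
An \emph{extension} is a set $P'\supseteq P$ with $P'\cap S=\emptyset$ and $N[P']\cap Y=\emptyset$. Let $\kappa$ be the minimum of $|N(P')|$ over all extensions. Every extension has $S\subseteq N(P')$, so $\kappa-|S|$ is the minimum size of a $(P,Y)$-cut in $H-S$.

In each iteration, replace $P$ by an inclusion-maximal extension $P'$ with $|N(P')|=\kappa$, found by minimum cut computations. If now $N(P)=S$, stop. Otherwise choose $v\in N(P)\setminus S$ and ask whether $v\in A$. If so, add $v$ to $P$ and to $X'$. If not, add $v$ to $S$. The displayed conditions are preserved.

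The family of extensions only shrinks, so $\kappa$ never decreases. By maximality, it increases after each positive answer. At the end $\kappa=|S|$. Thus there are at most $|S|$ positive answers and exactly $|S|$ negative ones. Moreover, at the end $N(P)=S$ avoids $A$, and every component of $H[A]$ meets $P$. Hence $A\subseteq P$, which proves (a).

For (b), we maintain one path from $X'$ to each vertex of $N(P)$, with all but its last vertex in $P$, such that these paths are disjoint outside $X'$. Initially, single edges suffice. When $v$ joins $P$ and $X'$, discard the path to $v$ and use the edges from $v$ to the new vertices of $N(P)$.

When $P$ is replaced by $P'$, Menger's theorem gives $\kappa-|S|$ paths from $P$ to $Y$ in $H-S$ that are disjoint outside $P\cup Y$ and have only their first vertex in $P$. Truncate each at its first vertex outside $P'$. Their last vertices are then distinct, and so form the set $N(P')\setminus S$. Their second vertices are distinct members of $N(P)\setminus S$. Replace the first edge of each path by the old path to its second vertex, and keep the old paths to $S$. This gives the required paths for $P'$.

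At the end we have $|S|$ paths from $X'\subseteq A$ to $S$, which avoids $A$. Truncating each at its first vertex outside $A$ proves (b).
\end{proof}

A cut vertex adjacent to two sides cannot in general be located with few questions, as a long path shows. The next lemma says that three sides are enough.

\begin{lemma}[Three-color lemma]\label{lem:junction}
Let $Z\subseteq V(G)$ be hidden, and let $W_1,W_2,W_3\subseteq V(G)\setminus Z$ be given sets such that no component of $G-Z$ meets two of them. Let $A_i$ be the union of the components of $G-Z$ that meet $W_i$. An algorithm with at most $60|Z|$ questions can find the set
\[
J=N(A_1)\cap N(A_2)\cap N(A_3).
\]
\end{lemma}
\begin{proof}
The \emph{type} of a vertex says which of $A_1,A_2,A_3,J$ contains it, if any. Three questions determine a type. We maintain a set $K$, disjoint from $W_1\cup W_2\cup W_3$, such that $J\setminus K$ and the types of all vertices in $N(K)$ are known. Initially $K=V(G)\setminus(W_1\cup W_2\cup W_3)$. We perform rounds until $K$ is empty.

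\medskip\noindent\textbf{One round.}
Put $X_i=N(K)\cap A_i$ and $H=G[K\cup X_1\cup X_2\cup X_3]$. Every vertex of $A_i\cap K$ has a path to $W_i$ within $A_i$, and the first vertex of this path outside $K$ lies in $X_i$. So we may apply Lemma~\ref{lem:enclose} in $H$, for each $i$, with $X=X_i$, $Y=\bigcup_{j\ne i}X_j$ and $A=A_i\cap V(H)$. Let $X_i'$ and $S_i$ be the results. Ask for the types of all vertices in $S_1\cup S_2\cup S_3$.

Let $P_i$ be the set of vertices reachable from $X_i$ in $H-S_i$. It contains $A_i\cap V(H)$, and it avoids $X_j$ for $j\ne i$. The next round uses
\[
K'=(P_1\cap P_2\cap P_3)\setminus(X_1'\cup X_2'\cup X_3')\subseteq K.
\]
Every vertex of $N(K')$ lies in $N(K)$, in some $S_i$, or in some $X_i'$, so its type is known. A vertex of $J\cap K$ has a neighbor in $A_i\cap V(H)\subseteq P_i$, and hence lies in $P_i\cup S_i$, for every $i$. It belongs to no $X_i'$, so it lies in $K'$ or in some $S_i$. Thus $J\setminus K'$ is known.

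The round uses at most $5m$ questions, where $m=|S_1|+|S_2|+|S_3|$. If $m=0$, then $H$ has no path from $X_1$ to $X_2$. In that case $P_1\cap P_2=\emptyset$, and the round is the last one. It therefore suffices to show that the values $m$ sum to at most $12|Z|$.

\medskip\noindent\textbf{The potential.}
An \emph{$i$-path of $K$} is a path in $G[K]$, possibly a single vertex, whose first vertex has a neighbor in $N(K)\cap A_i$, whose last vertex lies in $Z$, and whose vertices other than the last lie in $A_i$. Let $\mu_i(K)$ be the maximum number of vertex-disjoint $i$-paths of $K$, and let $\mu=\mu_1+\mu_2+\mu_3$. Clearly $\mu(K)\le3|Z\cap K|$. Put $\delta=|Z\cap K|-|Z\cap K'|$.

Let $j\ne i$, and take $\mu_j(K)$ disjoint $j$-paths of $K$. At least $\mu_j(K)-\delta$ of them end in $K'\subseteq P_i$. Each of these meets $S_i$, since otherwise a vertex of $X_j$ would lie in $P_i$. Its last vertex is not in $S_i$, so it meets $S_i\cap A_j$. Hence $|S_i\cap A_j|\ge\mu_j(K)-\delta$. Summing over the six ordered pairs gives
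\begin{equation}\label{eq:lower}
m\ge2\mu(K)-6\delta.
\end{equation}

Next take the $|S_i|$ paths from Lemma~\ref{lem:enclose}(b). They end at distinct vertices of $Z\cap K$, so at least $|S_i|-\delta$ of them end in $K'$. From each of these, keep the longest final segment inside $K'$. The path starts in $X_i'$, which avoids $K'$, so the segment is preceded by a vertex of $N(K')\cap A_i$. The segments are therefore $i$-paths of $K'$, and they are disjoint because they avoid $X_i'$. Summing over $i$ gives
\begin{equation}\label{eq:upper}
m\le\mu(K')+3\delta.
\end{equation}

Subtracting~\eqref{eq:lower} from twice~\eqref{eq:upper} yields $m\le2\mu(K')-2\mu(K)+12\delta$. Thus the potential $12|Z\cap K|-2\mu(K)$ drops by at least $m$ in each round. It always lies between $0$ and $12|Z|$, which completes the proof.
\end{proof}

We can now learn how a cut partitions a given set. The last step of the proof attaches a sink to that set and encloses one component at a time. Kumabe~\cite{Kumabe} uses the same device for a connected side of an edge cut.

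\begin{lemma}\label{lem:trace}
Let $T$ and $W$ be given disjoint vertex sets, where $T$ may be empty, and let $Z$ be a hidden multiway cut for $T$. An algorithm with $\Oh(|Z|+|W|)$ questions can find $Z\cap W$, as well as $C\cap(W\cup T)$ for every component $C$ of $G-Z$ that meets $W$.
\end{lemma}
\begin{proof}
First ask which vertices of $W$ lie in $Z$. Let $C_1,\dots,C_p$ be the components of $G-Z$ that meet $W$. For $z\in Z$, let $d(z)$ be the number of these components adjacent to $z$.

Color $C_1,\dots,C_p$ independently and uniformly with three colors, and let $J$ be the set of vertices of $Z$ adjacent to all three colors. A vertex $z\in Z$ lies outside $J$ with probability at most $3(2/3)^{d(z)}$. Since $3d(2/3)^d\le8/3$ for all integers $d\ge0$, some coloring satisfies
\begin{equation}\label{eq:degrees}
\sum_{j=1}^p|N(C_j)\setminus J|=\sum_{z\in Z\setminus J}d(z)\le3|Z|.
\end{equation}
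Fix such a coloring to define the true answers. Ask for the color of each vertex of $W\setminus Z$, and apply Lemma~\ref{lem:junction} to the three color classes to find $J$.

Form $H$ from $G-J$ by adding a vertex $y$ and, for each $v\in(W\cup T)\setminus J$, a new vertex $v'$ adjacent to $v$ and $y$. Choose $x\in W\setminus Z$ whose component $C$ has not yet been processed. Apply Lemma~\ref{lem:enclose} in $H$ with $X=\{x\}$, $Y=\{y\}$ and $A=C$. We obtain a $(C,\{y\})$-cut $S$ with
\[
|S|\le|N_H(C)|\le|N_G(C)\setminus J|+|C\cap W|+1,
\]
because $C$ contains at most one terminal. This cut contains $v'$ for every $v\in C\cap(W\cup T)$. So we can determine $C\cap(W\cup T)$ by asking, for each $v'\in S$, whether $v\in C$.

Processing $C$ takes at most $3|S|$ questions. By~\eqref{eq:degrees} and $p\le|W|$, all components together take at most $3(3|Z|+2|W|)$ questions.
\end{proof}

Trying all answer strings gives the following. Its first part is the case $T=\emptyset$.

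\begin{corollary}\label{cor:partitions}
For every graph $G$ and $W\subseteq V(G)$, as $Z$ ranges over the vertex sets of size at most $k$, the components of $G-Z$ induce only $2^{\Oh(k+|W|)}$ different partitions of $W\setminus Z$. Moreover, for a terminal set $T$ disjoint from $W$, we can compute in time $2^{\Oh(k+|W|)}\cdot n^{\Oh(1)}$ a list of labelings of $W$ that contains $\phi_Z|_W$ for every multiway cut $Z$ of size at most $k$.
\end{corollary}

\subsection{A Strategy for Multiway Cut}\label{sec:mwstrategy}

The algorithm of Cygan et al.~\cite{CPPW13} finds a multiway cut $O$ of size at most $k$, or reports that none exists, in time $\Oh^*(2^k)$. In the second case there is nothing to describe. Otherwise we compute $O$ once and give it to the strategy as part of its input. Let $Z$ be the hidden minimal multiway cut, with $|Z|\le k$.

\begin{description}
\item[Step 0: Opening split.] The root region $R$ meets $Z$. By Observation~\ref{obs:two} it is adjacent to two terminals, so it meets $O$. Announce $(R,R\cap O)$, and learn $\phi_Z$ on $O$ by Lemma~\ref{lem:trace}. The chosen child has its neighborhood in $O\cup T$, where $\phi_Z$ is now known. All later regions avoid $O$, so each of them is adjacent to at most one terminal.
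\end{description}

The rest of the play consists of \emph{epochs}. An epoch starts at a region $R_0$ such that $\phi_Z$ is known on $N(R_0)$. Write $k_0=|Z\cap R_0|$.

\begin{description}
\item[Step 1: Choosing two sides.] Let $L$ be the set of nonzero labels on $N(R_0)$. Assign distinct vectors $x_t\in\{0,1\}^p$ to the labels $t\in L$, where $p=\lceil\log_2|L|\rceil$. For $y\in\{0,1\}^p$, define $\chi_y(t)=(-1)^{\langle x_t,y\rangle}$ for $t\in L$, $\chi_y(t)=1$ for $t\in T\setminus L$, and $\chi_y(0)=0$.

For each $z\in Z\cap R_0$, Observation~\ref{obs:two} gives $a_z,b_z\in L$. So exactly half of all vectors $y$ satisfy $\chi_y(a_z)\ne\chi_y(b_z)$. Hence some $y$ satisfies this for at least $k_0/2$ vertices $z\in Z\cap R_0$. Ask for the lexicographically first such $y$.

\item[Step 2: Separating the sides.] The map $f=\chi_y\circ\phi_Z$ on $N[R_0]$ is a signing. Its zeros in $R_0$ are $Z\cap R_0$, and it is known on $N(R_0)$. Apply Lemma~\ref{lem:phase} to reach a set $R$ that is not mixed. By Observation~\ref{obs:two}, $R$ contains no $z\in Z$ with $\chi_y(a_z)\ne\chi_y(b_z)$. Thus $|Z\cap R|\le k_0/2$.

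\item[Step 3: Recovering the labels.] If the play has not ended, we must learn $\phi_Z$ on $W=N(R)\cap R_0$. Form $G_0$ from $G[R_0]$ by adding a terminal $\hat t$ for each $t\in L$. Join $\hat t$ to every vertex of $R_0$ that has a neighbor with label $t$ in $N(R_0)$.

Label $R_0$ by $\phi_Z$ and each $\hat t$ by $t$. This labeling of $G_0$ has no conflicts. Hence $Z_0=Z\cap R_0$ is a multiway cut for the new terminals, and all vertices in the component of $\hat t$ in $G_0-Z_0$ have label $t$. A component of $G_0-Z_0$ without a new terminal is a component of $G-Z$ contained in $R_0$, so it has label $t_0$. Therefore Lemma~\ref{lem:trace}, applied to $G_0$, $W$ and $Z_0$, determines $\phi_Z$ on $W$. The next epoch starts at $R$.
\end{description}

\paragraph{Width and cost.}
The opening bag has at most $k$ vertices. Let $\Delta_i$ be the decrease of $|Z\cap R|$ in epoch $i$, so that $\sum_i\Delta_i\le k$. By Lemma~\ref{lem:phase}(c), the region at the start of epoch $j$ has at most $k+2\sum_{i<j}\Delta_i$ non-terminal neighbors. By Lemma~\ref{lem:phase}(b), each bag of that epoch has size at most
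\[
k+2\sum_{i<j}\Delta_i+3\Delta_j\le4k.
\]
It also follows that $|L|\le3k+1$ in every epoch.

Step~0 uses $\Oh(k)$ questions. In an epoch, Step~1 uses $\Oh(\log(k+1))$ questions and Step~2 uses at most $7k_0$. Step~3 uses $\Oh(k_0)$ questions, because $|Z_0|=k_0$ and $|W|\le2k_0$. The value $k_0$ at least halves from one epoch to the next, so there are at most $1+\log_2k$ epochs. The total cost is $\Oh(k+\log^2(k+1))=\Oh(k)$.

\begin{lemma}\label{lem:mwcircuit}
A circuit that $k$-describes the multiway cuts for $T$ in $G$ can be built in time $2^{\Oh(k)}\cdot n^{\Oh(1)}$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:game} to the strategy above. It gives $2^{\Oh(k)}\cdot n$ splits with bags of size at most $4k$. Compute a list for each bag by Corollary~\ref{cor:partitions}, and apply Lemma~\ref{lem:dp}.
\end{proof}

Lemma~\ref{lem:eval} now yields the theorem.

\begin{theorem}\label{thm:mwc}
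\textsc{Generalized Independent Multiway Cut} can be solved deterministically in time $\Oh^*(2^{\Oh(r)})$, for any number of terminals.
\end{theorem}

The edge-deletion versions of Theorems~\ref{thm:st} and~\ref{thm:mwc} follow by subdividing every edge and placing the original vertices in $Q$. The circuits also solve the weighted problems mentioned in the introduction.

\begin{corollary}\label{cor:weights}
For each of \textsc{Vertex $(s,t)$-Cut}, \textsc{Odd Cycle Transversal} and \textsc{Vertex Multiway Cut} with weights $w\colon V(G)\to\mathbb{N}$, a lightest solution of size at most $k$ can be found in time $\Oh^*(2^{\Oh(k)})$. Whether some solution of size at most $k$ has weight exactly $\tau$ can be decided in time $\Oh^*(2^{\Oh(k)}(\tau+1)^2)$.
\end{corollary}
\begin{proof}
Evaluate the circuit of Lemma~\ref{lem:stcircuit}, \ref{lem:octcircuit} or~\ref{lem:mwcircuit}. For the first statement, store at each gate a lightest member of each size up to $k$. For the second, store all pairs $(|A|,w(A))$ attained by its members with $|A|\le k$ and $w(A)\le\tau$. Sizes and weights add at a product gate, because the sets being joined are disjoint.
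\end{proof}

\section{Lower Bounds}

For the generalized problem, exponential dependence on the rank is unavoidable because of the size of the output.

\begin{proposition}
For every $k\ge1$ there is an instance of \textsc{Generalized Independent Vertex $(s,t)$-Cut} with $2k+2$ vertices and rank $2k$ for which every correct output has $2^k$ sets.
\end{proposition}
\begin{proof}
Take $k$ internally disjoint paths from $s$ to $t$, each with two internal vertices. Let $U$ be the set of internal vertices, and let every subset of $U$ be independent. There are $2^k$ cuts of size at most $k$. Each such cut $Z$ is the only set of size $k$ that fits $U\setminus Z$, so it must appear in the output.
\end{proof}

For the decision problem we give a linear-size reduction from \textsc{3-SAT}. We state it without assuming the Exponential Time Hypothesis, since refutations of that hypothesis have been announced (see the discussion in~\cite{Kumabe}). NP-hardness for partition matroids was already known; see the references in~\cite{Banik}.

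\begin{proposition}
\textsc{3-SAT} with $m$ clauses reduces in polynomial time to \textsc{Independent Vertex $(s,t)$-Cut} with at most $6m+2$ vertices and a partition matroid of rank at most $3m$. Hence an algorithm with running time $\Oh^*(2^{o(k)})$ would solve \textsc{3-SAT} in time $2^{o(m)}$.
\end{proposition}
\begin{proof}
After eliminating pure literals, every variable occurs with both signs. For each occurrence $o$ of a literal, create vertices $c_o$ and $x_o$, of which an independent set may contain at most one. For each clause, create an $s$--$t$ path whose internal vertices are the vertices $c_o$ of that clause. For each variable, let $X^+$ and $X^-$ consist of the vertices $x_o$ of its positive and negative occurrences. Add all edges between $s$ and $X^+$, between $X^+$ and $X^-$, and between $X^-$ and $t$.

A set of non-terminal vertices is a cut exactly when it contains some $c_o$ from every clause, and all of $X^+$ or all of $X^-$ for every variable. A satisfying assignment gives an independent cut: take $x_o$ for all false occurrences, and $c_o$ for one true occurrence in each clause. Conversely, take an independent cut. For each variable, declare false one of its literals for which all vertices $x_o$ are in the cut. If $c_o$ is in the cut, then $x_o$ is not, so $o$ is true. Thus every clause is satisfied.
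\end{proof}

\section{Conclusion}

We gave deterministic single-exponential algorithms for the independent versions of \textsc{Vertex $(s,t)$-Cut}, \textsc{Odd Cycle Transversal} and \textsc{Vertex Multiway Cut} on linear matroids. They come from circuits of size $2^{\Oh(k)}\cdot n^{\Oh(1)}$ that describe all solutions of size at most $k$ and do not depend on the matroid. Our regions need small neighborhoods, so the argument is specific to undirected graphs, and it would be interesting to know whether comparable circuits exist for directed cuts. We have also not addressed the independent versions of \textsc{Vertex Multicut} and \textsc{Directed Feedback Vertex Set}, which Banik et al.~\cite{Banik} proposed for further study.

\end{document}
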